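\documentclass[11pt,twoside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ls}{(-\Delta)^\sigma}

\begin{document}

\title{\bf A short proof of the sharp blow up estimates and the precise asymptotic behavior for fractional Hardy-H\'enon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zou determined the blow up rate and the asymptotic profile of positive solutions of
$$
\Ls u=|x|^\al u^p\qquad\text{in } B_1\setminus\{0\}
$$
at a non-removable singularity. We give a short, self-contained proof of their theorems for the same range of parameters. It uses no extension, no Schauder theory and no quoted Liouville or symmetry theorem. The equation is written as a convolution equation on the cylinder. Away from the Hardy-Sobolev exponent, the zeros and poles of its symbol interlace in a way that, by Plancherel's theorem, forces every blow up limit to be homogeneous. The subcritical and supercritical cases are treated at once. The corresponding theorems on isolated boundary singularities follow by linear theory.
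\end{abstract}

\section{Introduction and Main Results}

Gidas and Spruck \cite{GS} classified the isolated singularities of positive solutions of $-\Delta u=|x|^\al u^p$ for $-2<\al<2$ and $\frac{n+\al}{n-2}<p<\frac{n+2}{n-2}$. This paper concerns the fractional equation
\begin{equation}\label{eq}
\Ls u=|x|^\al u^p\qquad\text{in } B_1\setminus\{0\}\subset\R^n,
\end{equation}
where $n\ge2$ and $0<\sg<1$. Solutions are taken in $C^2(B_1\setminus\{0\})\cap\mathcal L_\sg(\R^n)$, where $\mathcal L_\sg(\R^n)=L^1(\R^n,(1+|x|)^{-n-2\sg}dx)$. The singularity is \emph{removable} if $u$ extends continuously to the origin. Throughout we assume
\begin{equation}\label{range}
-2\sg<\al<2\sg,\qquad \frac{n+\al}{n-2\sg}<p<\frac{n+2\sg}{n-2\sg},
\end{equation}
and we write
$$
\lambda=n-2\sg,\qquad \beta=\frac{2\sg+\al}{p-1},\qquad \gamma=\frac\lambda2-\beta .
$$
Thus $p>1$ and $0<\beta<\lambda$, and $\gamma$ vanishes exactly at the Hardy-Sobolev exponent $p=\frac{n+2\sg+2\al}{n-2\sg}$. For $\ell=0,1,2,\dots$ put
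$$
\Lambda_\ell(\tau)=2^{2\sg}\,
\frac{\Gamma(\frac{n+2\ell+2\sg+2\tau}{4})\,\Gamma(\frac{n+2\ell+2\sg-2\tau}{4})}
{\Gamma(\frac{n+2\ell-2\sg+2\tau}{4})\,\Gamma(\frac{n+2\ell-2\sg-2\tau}{4})},
\qquad C_{p,\sg,\al}=\Lambda_0(\gamma)^{\frac1{p-1}}.
$$

Caffarelli, Jin, Sire and Xiong \cite{CJSX} studied \eqref{eq} in the conformally invariant case $\al=0$, $p=\frac{n+2\sg}{n-2\sg}$. In the range \eqref{range}, Yang and Zou \cite[Theorems 1.1 and 1.2]{YZ} obtained the following two results. Our purpose is to prove them more simply.

\begin{theorem}\label{T1}
Let $u$ be a positive solution of \eqref{eq}, and suppose that
\begin{equation}\label{range1}
-2\sg<\al\le0,\qquad \frac{n+\al}{n-2\sg}<p\le\frac{n+2\sg+\al}{n-2\sg},\qquad p\ne\frac{n+2\sg+2\al}{n-2\sg}.
\end{equation}
If the singularity is not removable, then $|x|^\beta u(x)\to C_{p,\sg,\al}$ as $x\to0$.
\end{theorem}

Note that \eqref{range1} implies \eqref{range}.

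\begin{theorem}\label{T2}
Let $u$ be a positive solution of \eqref{eq}, and suppose that \eqref{range} holds. If the singularity is not removable, then $C_1\le|x|^\beta u(x)\le C_2$ in $B_{1/2}\setminus\{0\}$ for some $C_1,C_2>0$.
\end{theorem}

In \cite{YZ} these are deduced from their analogues for the Caffarelli-Silvestre extension \cite{CS}. Let $\mathcal B_r^+$ be the half-ball of points $X=(x,x_{n+1})$ with $|X|<r$, $x_{n+1}>0$, and consider
\begin{equation}\label{ext}
\begin{cases}
\operatorname{div}(x_{n+1}^{1-2\sg}\nabla U)=0&\text{in }\mathcal B_1^+,\\
-\lim_{x_{n+1}\to0}x_{n+1}^{1-2\sg}\partial_{n+1}U=\kappa_\sg|x|^\al U^p&\text{on }B_1\setminus\{0\},
\end{cases}
\end{equation}
with $\kappa_\sg=2^{1-2\sg}\Gamma(1-\sg)/\Gamma(\sg)$. Weak solutions are required to lie in the weighted space $W^{1,2}$ outside each neighborhood of the origin. Let $P_\sg$ be the Poisson kernel, the multiple of $x_{n+1}^{2\sg}|X|^{-n-2\sg}$ with integral one in $x$. We argue in the opposite direction and recover \cite[Theorems 1.3 and 1.4]{YZ} at the end.

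\begin{theorem}\label{T3}
Assume \eqref{range}. Let $U$ be a nonnegative weak solution of \eqref{ext} that does not extend continuously to the origin. Then $C_1\le|X|^\beta U(X)\le C_2$ in $\mathcal B_{1/2}^+$ for some $C_1,C_2>0$. If \eqref{range1} holds, then
$$
U(X)=\big(C_{p,\sg,\al}+o(1)\big)\int_{\R^n}P_\sg(x-y,x_{n+1})|y|^{-\beta}\,dy\qquad\text{as }X\to0.
$$
\end{theorem}

The proof in \cite{YZ} is built on a monotonicity formula for \eqref{ext}. It takes from \cite{JLX} a Harnack inequality, Schauder estimates, a B\^ocher theorem and a nonlinear Liouville theorem. It also uses a symmetry theorem of Li and Bao, a barrier construction, a uniqueness theorem on the half-sphere, and a separate argument in the supercritical case. We know of no other proof of Theorem \ref{T1}. Chen and Zhou \cite{CZ} avoid the extension when $\al=0$, and when $\al<0$ for radial monotone exterior data. They obtain two-sided bounds and place $C_{p,\sg,\al}$ between the lower and upper limits of $|x|^\beta u$, but do not obtain convergence. Integral equations were used for isolated singularities of higher order equations by Jin and Xiong \cite{JX}, Yang \cite{Y}, and Huang, Li and Yang \cite{HLY}. The last paper proves a biharmonic analogue of Theorem \ref{T1}, again through a monotonicity formula for a local equation.

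Our proof of Theorems \ref{T1} and \ref{T2} quotes only the textbook formula \eqref{power} for the Riesz potential of a homogeneous function. The main step is Proposition \ref{stationary}, which replaces the monotonicity formula by one application of Plancherel's theorem. Since the sign of $\gamma$ plays no role there, the subcritical and supercritical cases need not be separated. The lower bound for $\gamma\ne0$ then follows from the intermediate value theorem, with no Harnack inequality. One moving spheres lemma, proved in full, supplies both the Liouville theorem and the symmetry.

Several ingredients are borrowed. The integral representation follows \cite{JX,Y}. Lemma \ref{sym} is known, see \cite{CLO,Li,Y}; we prove it by the moving spheres of \cite{Li} together with the small-measure principle of \cite{BN}. The upper bound is the usual blow up argument, as in \cite{PQS,JX}. The symbols $\Lambda_\ell$ were studied on the cylinder in \cite{DG,Ao}, where Hamiltonians for radial solutions also appear, and their sign properties enter the recent nonexistence results of \cite{LLZ}. Frequency-domain energy estimates are classical for Volterra equations \cite{GLS}. In the case $\gamma=0$, which is needed for the two-sided bounds only, we keep the idea of \cite{CJSX,YZ} of evaluating a Pohozaev quantity at local minima.

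Section 2 contains the integral equation and the upper bound. Theorem \ref{T2} is proved in Section 3, Theorem \ref{T1} in Section 4, and Theorem \ref{T3} in Section 5.

\section{Preliminaries}

Let $If(x)=c_0\int_{\R^n}|x-y|^{-\lambda}f(y)\,dy$ be the Riesz potential, normalized to have Fourier multiplier $|\xi|^{-2\sg}$. If $Y=Y(x/|x|)$ is a spherical harmonic of degree $\ell$, then
\begin{equation}\label{power}
I\big(|x|^{-z-2\sg}Y\big)=\frac{|x|^{-z}Y}{\Lambda_\ell(\frac\lambda2-z)},\qquad 0<\operatorname{Re}z<\lambda .
\end{equation}
This is the classical formula for the Fourier transform of $|x|^{-z}Y$ \cite[Chapter IV, Theorem 4.1]{SW}, used for the exponents $z$ and $z+2\sg$.

We call a nonnegative $u\in C^1(\R^n\setminus\{0\})$ a \emph{localized solution} if it vanishes outside $B_1$ and
\begin{equation}\label{int}
u=If+h\quad\text{in }\R^n\setminus\{0\},\qquad f=|x|^\al u^p\in L^1(\R^n),\qquad h\in C^1(\R^n).
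\end{equation}
Away from the origin the regularity of $h$ is automatic, because $f$, and hence $If$, is $C^1$ there. Since $h=-If$ outside $B_1$, we have
\begin{equation}\label{hdecay}
|h|+|x||\nabla h|\le C(1+|x|)^{-\lambda}.
\end{equation}
Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$, and put $\eta_\eps(x)=\eta(x/\eps)$.

\begin{lemma}\label{rep}
If $u$ is a positive solution of \eqref{eq}, then $\eta u$ is a localized solution.
\end{lemma}

\begin{proof}
Put $w=\eta u$, $f=|x|^\al w^p$, and $\rho=\Ls w-f$ for $x\neq0$. In $B_{1/2}$ the function $\rho$ agrees with the smooth function $-\Ls((1-\eta)u)$. So $\rho$ is continuous on $\R^n$, and it is $O(|x|^{-n-2\sg})$ at infinity. We have
\begin{equation}\label{weak}
\int w\,\Ls\phi=\int(f+\rho)\phi\qquad\text{for }\phi\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}
For $\phi\in C_c^\infty(\R^n)$ let $N(\phi)$ be the norm of $|x|^{-\al/p}\Ls\phi$ in $L^{p'}(B_1)$, $p'=\frac p{p-1}$. It is finite because $\frac{\al}{p-1}<\beta<n$. By scaling, $|\Ls(\phi\eta_\eps)|\le C\eps^n(\eps+|x|)^{-n-2\sg}$, so
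\begin{equation}\label{cap}
N(\phi\eta_\eps)^{p'}\le C\eps^{\,n-2\sg p'-\frac\al{p-1}}=C\eps^{\lambda-\beta}\to0\qquad\text{as }\eps\to0.
\end{equation}
Take $\psi=\eta_2(1-\eta_\eps)$ and an integer $q\ge p'$. Convexity gives $\Ls\psi^q\le q\psi^{q-1}\Ls\psi$. By \eqref{weak} and H\"older's inequality,
$$
\int f\psi^q\le\|\rho\|_{1}+qN(\psi)\Big(\int f\psi^q\Big)^{1/p}.
$$
As $N(\psi)$ stays bounded when $\eps\to0$, we get $f\in L^1$. Now $|\int w\Ls(\phi\eta_\eps)|\le\|f\|_1^{1/p}N(\phi\eta_\eps)\to0$, so \eqref{weak} holds for all $\phi\in C_c^\infty(\R^n)$. Both $w$ and $f+\rho$ are integrable, and the Fourier transform gives $w=If+I\rho$. Finally, $I\rho$ is smooth in $B_{1/2}$.
\end{proof}

\begin{lemma}\label{sym}
In this lemma assume only that $\al\le0$, $1<p\le\frac{n+2\sg+\al}{\lambda}$ and $p<\frac{n+2\sg}{\lambda}$. Then every positive $w\in C(\R^n\setminus\{0\})$ with $w=I(|x|^\al w^p)$ in $\R^n\setminus\{0\}$ is radial.
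\end{lemma}

\begin{proof}
Let $f=|x|^\al w^p$. Fix $a\ne0$ and $0<R<|a|$. For $0<r\le R$ put
$$
J=\frac r{|x-a|},\qquad x^*=a+J^2(x-a),\qquad w_r(x)=J^\lambda w(x^*),\qquad f_r(x)=J^{n+2\sg}f(x^*).
$$
We consider these in $D_r=B_r(a)\setminus\{a,0^*\}$, where $J>1$. Changing variables by the inversion outside $B_r(a)$ gives
\begin{equation}\label{kelvin}
w(x)-w_r(x)=c_0\int_{D_r}\Big(\frac1{|x-y|^\lambda}-\frac{J^\lambda}{|x^*-y|^\lambda}\Big)\big(f(y)-f_r(y)\big)\,dy .
\end{equation}
The identity
$$
J^{-2}|x^*-y|^2-|x-y|^2=r^{-2}(r^2-|x-a|^2)(r^2-|y-a|^2)
$$
shows that the kernel in \eqref{kelvin} is positive. With $y=0$ it also shows that $|x^*|<J|x|$ in $D_r$. Therefore
\begin{equation}\label{weight}
f_r\ge J^{\,n+2\sg+\al-p\lambda}|x|^\al w_r^p\ge|x|^\al w_r^p\qquad\text{in }D_r.
\end{equation}
The first inequality is strict if $\al<0$, and the second is strict if $\al=0$.

Let $E_r=\{x\in D_r:w>w_r\}$ and $m_r=\sup_{D_r}(w-w_r)_+$. Since $w$ and $|x|^\al$ are bounded in $B_R(a)$, the number $m_r$ is finite and $f-f_r\le C(w-w_r)_+$. So \eqref{kelvin} gives $m_r\le C|E_r|^{2\sg/n}m_r$. Thus either $E_r=\emptyset$ or $|E_r|\ge c$, with $c>0$ independent of $r\le R$.

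It follows that the set of $r\in(0,R]$ with $E_r=\emptyset$ contains all small $r$. It is closed by continuity. It is also open: if $E_r=\emptyset$, then $w<w_r$ in $D_r$ by \eqref{kelvin} and the strictness in \eqref{weight}, so $|E_s|\to0$ as $s\to r$. Hence $w\le w_r$ in $D_r$ whenever $0<r<|a|$.

Now let $x\ne y$ and $|x|=|y|$. For $k>1$ choose $a=y+k(x-y)$ and $r^2=k(k-1)|x-y|^2$. Then $|a|^2-r^2=|y|^2>0$, $x^*=y$ and $J^2=\frac k{k-1}$. Letting $k\to\infty$ gives $w(x)\le w(y)$, and we may exchange $x$ and $y$.
\end{proof}

From here to the end of Section 4, except in the proofs of the two theorems, $u$ denotes a localized solution.

\begin{proposition}\label{upper}
The function $|x|^\beta u$ is bounded.
\end{proposition}

\begin{proof}
Let $M=(|x|^\al u^{p-1})^{1/(2\sg)}$, so that $|x|M=(|x|^\beta u)^{(p-1)/(2\sg)}$. Suppose that $|x_k|M(x_k)\to\infty$. Let $y_k$ maximize $(\frac12|x_k|-|y-x_k|)M(y)$ over $|y-x_k|\le\frac12|x_k|$. Call the maximum $R_k$, and put $r_k=1/M(y_k)$. Then $|y_k|/r_k\ge R_k\to\infty$, whence $u(y_k)\to\infty$. Also $M(y_k+r_kz)\le2M(y_k)$ for $|z|\le R_k/2$. Hence
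$$
u_k(z)=\frac{u(y_k+r_kz)}{u(y_k)},\qquad f_k(z)=\frac{|y_k+r_kz|^\al}{|y_k|^\al}\,u_k(z)^p
$$
are uniformly bounded on $B_{R_k/2}$, and the weight in $f_k$ tends to $1$. As $h$ is bounded, $u_k=If_k+o(1)$. In particular $If_k(0)\to1$.

Along a subsequence, $f_k$ converges weakly-$*$ in $L^\infty$ on every ball to a bounded $F\ge0$, and $IF(0)\le1$. For $R>2|z|$, the region $|y|>R$ contributes at most $C|z|R^{-1}If_k(0)$ to $|If_k(z)-If_k(0)|$. Consequently
$$
u_k(z)\to w(z):=IF(z)+b\quad\text{for every }z,\qquad b=1-IF(0)\ge0.
$$
So $w$ is continuous, $w(0)=1$, and $F=w^p$ by dominated convergence. Since $F\ge b^p$ and $IF(0)<\infty$, we have $b=0$. Thus $w=I(w^p)>0$. By Lemma \ref{sym} with $\al=0$, the function $w$ is radial about every point. It is therefore a positive constant, contrary to $IF(0)<\infty$.
\end{proof}

We pass to the cylinder $\mathcal C=\R\times\Sp$ by setting
$$
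v(t,\theta)=e^{-\beta t}u(e^{-t}\theta),\qquad H(t,\theta)=e^{-\beta t}h(e^{-t}\theta).
$$
Then $v$ is bounded and vanishes for $t\le0$. By \eqref{int} and \eqref{hdecay},
\begin{equation}\label{cyl}
v=T(v^p)+H,\qquad |H|+|\nabla H|\le C\min\{e^{-\beta t},e^{(\lambda-\beta)t}\},
\end{equation}
where
$$
Tg(t,\theta)=\int_{\mathcal C}K(t-s,\theta\cdot\omega)g(s,\omega)\,ds\,d\omega,\qquad
K(t,\zeta)=\frac{c_0\,e^{\gamma t}}{(2\cosh t-2\zeta)^{\lambda/2}} .
$$
The kernel is positive and integrable on $\mathcal C$, and it decays exponentially as $|t|\to\infty$. Formula \eqref{power} becomes
\begin{equation}\label{symbol}
T(e^{-\mu t}Y)=\frac{e^{-\mu t}Y}{\Lambda_\ell(\gamma+\mu)},\qquad\beta-\lambda<\operatorname{Re}\mu<\beta.
\end{equation}
In particular $T1=C_{p,\sg,\al}^{1-p}$.

For $\delta>0$ define $K_\delta$ and $T_\delta$ by adding $\delta$ to $2\cosh t-2\zeta$. Then $T_\delta$ maps bounded functions to Lipschitz functions, and the norm of $T-T_\delta$ on $L^\infty$ tends to $0$ with $\delta$.

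\begin{lemma}\label{lip}
The function $v$ is Lipschitz on $\mathcal C$.
\end{lemma}

\begin{proof}
Fix $\delta$ with $p\|v\|_\infty^{p-1}\|T-T_\delta\|\le\frac12$. Given two points at distance $d$, there is a translation in $t$ composed with a rotation in $\theta$, say $Q$, that maps one to the other and moves no point farther than $d$. It commutes with $T-T_\delta$, and $T_\delta(v^p)+H$ is Lipschitz. So \eqref{cyl} gives $\|v\circ Q-v\|_\infty\le\frac12\|v\circ Q-v\|_\infty+Cd$.
\end{proof}

Hence every sequence $t_k\to+\infty$ has a subsequence along which $v(t_k+\cdot\,,\cdot)$ converges locally uniformly. We call such a limit $V$ a \emph{limit profile}. By dominated convergence, $V=T(V^p)$.

We also record a comparison principle, which follows by iterating its hypothesis. If $S$ is an integral operator with nonnegative kernel and $\phi>0$, then, $v$ being bounded,
\begin{equation}\label{iter}
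S1\le\tfrac12,\quad S\phi\le\tfrac12\phi,\quad v\le Sv+C\phi\qquad\Longrightarrow\qquad v\le2C\phi .
\end{equation}

\section{Classification of Isolated Singularities at $x=0$}

The following property of the symbol takes the place of the monotonicity formula.

\begin{lemma}\label{sign}
If $\gamma\ne0$, then for every $\ell\geq0$ and every real $\xi\ne0$,
$$
m_\ell(\xi):=\gamma\xi\operatorname{Im}\frac1{\Lambda_\ell(\gamma+i\xi)}>0 .
$$
\end{lemma}

\begin{proof}
As $m_\ell$ is even, we may assume $\gamma\xi>0$. Put $\tau=\gamma+i\xi$ and $a_j=\frac\lambda2+\ell+2j$. Euler's product for $\Gamma$ gives
$$
\frac{\Lambda_\ell(0)}{\Lambda_\ell(\tau)}=\prod_{j=0}^\infty\frac{1-\tau^2/(a_j+2\sg)^2}{1-\tau^2/a_j^2},\qquad\Lambda_\ell(0)>0 .
$$
Since $\operatorname{Im}\tau^2>0$, the function $a\mapsto\arg(a^2-\tau^2)$ is strictly increasing for $a>0$, with values in $(-\pi,0)$. The argument of the product is the sum of its increments over the intervals $[a_j,a_j+2\sg]$. These intervals are disjoint because $\sg<1$. So the sum lies in $(0,\pi)$.
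\end{proof}

\begin{proposition}\label{stationary}
If $\gamma\ne0$, every limit profile is independent of $t$.
\end{proposition}

\begin{proof}
Let $\chi(t)=\min\{1,(L-t)_+\}$ and $g=(\chi v)^p$. Constants will not depend on $L$. The function $g$ has compact support, $|\partial_tg|\le C$, and
$$
\chi v-Tg=\chi H+\int_{\mathcal C}K(s,\theta\cdot\omega)\big(\chi(t)-\chi(t-s)^p\big)v^p(t-s,\omega)\,ds\,d\omega .
$$
Since $\int_\R|\chi(t)-\chi(t-s)^p|\,dt\le1+|s|$, we get $\|\chi v-Tg\|_{L^1(\mathcal C)}\le C$. Moreover $\chi v\,\partial_tg=\frac p{p+1}\partial_t(\chi v)^{p+1}$ has integral zero. Therefore $|\int_{\mathcal C}\partial_tg\,Tg|\le C$.

Expand $g=\sum_Yg_Y(t)Y(\theta)$ in a real orthonormal basis of spherical harmonics. The operator $T$ is bounded on $L^2(\mathcal C)$, and by \eqref{symbol} it multiplies $\widehat{g_Y}(\xi)$ by $1/\Lambda_\ell(\gamma-i\xi)$, where $\ell=\deg Y$. Plancherel's theorem gives
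\begin{equation}\label{energy}
\frac1{2\pi}\sum_Y\int_\R m_\ell(\xi)\,|\widehat{g_Y}(\xi)|^2\,d\xi=-\gamma\int_{\mathcal C}\partial_tg\,Tg\le C .
\end{equation}

Fix $Y$ and a function $\psi$ with $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$. By Lemma \ref{sign}, all terms in \eqref{energy} are nonnegative and $|\widehat\psi|^2\le Cm_\ell$. So $\|\psi*g_Y\|_{2}\le C$. Letting $L\to\infty$ and using Fatou's lemma, we find $\psi*(v^p)_Y\in L^2(\R)$. This function is Lipschitz, so it tends to $0$ at $+\infty$.

Thus every limit profile $V$ satisfies $\psi*(V^p)_Y=0$ for all such $\psi$. The Fourier transform of $(V^p)_Y$ is then supported in $\{0\}$, so $(V^p)_Y$ is a bounded polynomial, that is, a constant. This holds for every $Y$.
\end{proof}

Below, $v\to0$ means that $\max_\theta v(t,\theta)\to0$ as $t\to+\infty$.

\begin{proposition}\label{lower}
Either $v\to0$, or $\liminf_{t\to+\infty}\min_\theta v(t,\theta)>0$.
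\end{proposition}

\begin{proof}
Assume that $v\not\to0$.

\medskip
\noindent{\bf Case 1: $\gamma\ne0$.} Every limit profile is a function $V(\theta)$, and $V=T(V^p)$ gives $\max V\le C_{p,\sg,\al}^{1-p}(\max V)^p$. So the limit points of $\max_\theta v(t,\theta)$ as $t\to+\infty$ lie in $\{0\}\cup[C_{p,\sg,\al},\infty)$. By continuity they form an interval, so $0$ is not among them. Thus no limit profile vanishes identically. Since $K>0$, none vanishes at any point, which is the assertion.

\medskip
\noindent{\bf Case 2: $\gamma=0$} (not needed for Theorem \ref{T1}). Now $\beta=\lambda/2$ and $K$ is even in $t$. Put $F(t)=\int_{\Sp}v^p(t,\theta)\,d\theta$ and
$$
A(t)=\int_{-\infty}^te^{-\beta(t-s)}F(s)\,ds,\qquad B(t)=\int_t^\infty e^{-\beta(s-t)}F(s)\,ds,\qquad W=A+B .
$$
The function $W$ is positive and bounded, and $W'=\beta(B-A)$. In particular $W(s)\le e^{\beta|s-t|}W(t)$, and so $|H|\le CW$. Since $K\ge ce^{-\beta|t|}$, we have $v\ge cW-|H|$. It therefore suffices to show that $\liminf_{t\to+\infty}W>0$.

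We first note that
\begin{equation}\label{harnack}
v\le CW .
\end{equation}
Indeed, $K_\delta\le C_\delta e^{-\beta|t|}$, so $v\le Sv+C_\delta W$ with $S=\|v\|_\infty^{p-1}(T-T_\delta)$. For $|t|\ge1$ we have $K-K_\delta\le C\delta e^{-(\beta+1)|t|}$. Hence $\int_{\mathcal C}e^{\beta|t|}(K-K_\delta)\to0$ as $\delta\to0$, and \eqref{iter} applies with $\phi=W$ for small $\delta$.

Next define
$$
D(t)=\iint_{s<t<r}\ \iint_{\Sp\times\Sp}(-\partial_tK)(r-s,\theta\cdot\omega)\,v^p(r,\theta)\,v^p(s,\omega)\,d\theta\,d\omega\,dr\,ds .
$$
We compare it with $AB=\iint_{s<t<r}e^{-\beta(r-s)}F(r)F(s)\,dr\,ds$. For $\tau\ge1$, the kernel $-\partial_tK(\tau,\cdot)$ is comparable to $e^{-\beta\tau}$. For $0<\tau<1$ we have $0\le-\tau\,\partial_tK(\tau,\cdot)\le CK(\tau,\cdot)$. For fixed $r-s=\tau$, the variable $r$ ranges over an interval of length $\tau$. So by \eqref{harnack}, the region $r-s<1$ contributes $O(W(t)^{2p})$ to both integrals. Thus
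\begin{equation}\label{flux}
cAB-CW^{2p}\le D\le CAB+CW^{2p}.
\end{equation}
Because $\partial_tK$ is odd, $D'=\int_{\Sp}v^p\,\partial_tT(v^p)$. To justify this, differentiate with $K_\delta$ in place of $K$ and let $\delta\to0$ in the integrated identity. Here $-\partial_tK_\delta$ increases to $-\partial_tK$ for $t>0$, and $\partial_tT_\delta(v^p)=T_\delta(\partial_tv^p)$ converges uniformly. It follows from \eqref{cyl} that
$$
P=D(t)-\frac1{p+1}\int_{\Sp}v^{p+1}(t,\theta)\,d\theta-\int_t^\infty\!\!\int_{\Sp}v^p\,\partial_tH
$$
is independent of $t$.

Since $v$ is Lipschitz and $v\not\to0$, we have $\int F=\infty$, so $e^{\beta t}A(t)\to\infty$. The last term of $P$ is therefore $O(e^{-\beta t}B)=o(AB)$. With \eqref{harnack} and \eqref{flux}, this gives
$$
cAB-CW^{p+1}\le P\le CW^2\qquad\text{for large }t.
$$
By \eqref{harnack}, $\limsup W>0$. If $\liminf W=0$, then $P\le0$, and $W$ has local minima $t_k\to+\infty$ with $W(t_k)\to0$. At these points $A=B=W/2$. Hence $cW(t_k)^2\le CW(t_k)^{p+1}$, which is impossible since $p>1$.
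\end{proof}

\begin{proposition}\label{remove}
If $v\to0$, then $f\in L^q(\R^n)$ for some $q>\frac n{2\sg}$, and $u$ extends continuously to the origin.
\end{proposition}

\begin{proof}
Fix $0<\mu<\beta$. For each $\eps>0$ we have $v^p\le\eps v+C_\eps e^{-\mu t}$ on $\mathcal C$. So $v\le\eps Tv+C_\eps'e^{-\mu t}$ by \eqref{cyl} and \eqref{symbol}. For small $\eps$, \eqref{iter} applies with $S=\eps T$ and $\phi=e^{-\mu t}$, and gives $v\le Ce^{-\mu t}$. Thus $f\le C|x|^{\al-p(\beta-\mu)}$. The exponent exceeds $-2\sg$ when $\mu$ is close to $\beta$. As $f$ has compact support, $f\in L^q$ for some $q>\frac n{2\sg}$, and $If$ is continuous.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.} By Lemma \ref{rep}, the preceding results apply to $\eta u$, which equals $u$ in $B_{1/2}$. Proposition \ref{upper} is the upper bound. If the singularity is not removable, Propositions \ref{remove} and \ref{lower} give the lower bound near the origin. In the rest of $B_{1/2}$ it holds by positivity and continuity. \hfill$\square$

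\section{Precise Asymptotic Behavior}

\noindent{\bf Proof of Theorem \ref{T1}.} Let $v$ be associated with $\eta u$, and let $V$ be any limit profile. Since $\gamma\ne0$ and the singularity is not removable, Propositions \ref{stationary}--\ref{remove} show that $V=V(\theta)>0$. The equation $V=T(V^p)$ says that $w=|x|^{-\beta}V(x/|x|)$ satisfies $w=I(|x|^\al w^p)$. By \eqref{range1} and Lemma \ref{sym}, $V$ is constant. Then $V=C_{p,\sg,\al}^{1-p}V^p$, so $V=C_{p,\sg,\al}$. As this is the only limit profile, $v(t,\cdot)\to C_{p,\sg,\al}$ uniformly as $t\to+\infty$. \hfill$\square$

\section{Isolated Boundary Singularities}

This section is independent of the proofs of Theorems \ref{T1} and \ref{T2}, in the sense that they do not use it. We need three standard facts about the operator in \eqref{ext}.

\begin{itemize}
\item[(a)] A nonnegative weak solution $U\not\equiv0$ of \eqref{ext} is positive and continuous up to $B_1\setminus\{0\}$, and its trace is $C^1$ there \cite[Section 2]{JLX}.
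\item[(b)] A weak solution in $\mathcal B_r^+$ that is bounded below and has zero Neumann data on $B_r\setminus\{0\}$ equals $a|X|^{-\lambda}+Z$. Here $a\ge0$, and $Z$ is continuous up to $B_r$ and smooth in $x$. This is the B\^ocher theorem of \cite[Section 4 and Appendix]{JLX}, combined with linear regularity.
\item[(c)] The potential $\mathcal If(X)=c_0\int_{\R^n}|X-(y,0)|^{-\lambda}f(y)\,dy$ is the Poisson extension of $If$, and has Neumann data $\kappa_\sg f$ \cite{CS}.
\end{itemize}

\noindent{\bf Proof of Theorem \ref{T3}.} Let $u=U(\cdot,0)$ and $f=|x|^\al u^p\mathbf 1_{B_{1/2}}$. Put $m(r)=\int_{\mathbb S^n_+}\theta_{n+1}^{1-2\sg}U(r\theta)\,d\theta$. Testing \eqref{ext} with functions of $|X|$ gives
$$
(r^{\lambda+1}m')'=-\kappa_\sg\int_{\partial B_r}f,\qquad 0<r<\tfrac12 .
$$
If $f\notin L^1$, then $r^{\lambda+1}m'\to+\infty$ and so $m\to-\infty$ as $r\to0$, which is absurd. Hence $f\in L^1$.

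Let $C_0$ be the maximum of $\mathcal If$ on $|X|=\frac34$. For $\eps,\delta>0$ the potential $\mathcal I(f\mathbf 1_{|x|>\eps})$ is bounded, so the weak maximum principle in half-annuli gives
$$
\mathcal I(f\mathbf 1_{|x|>\eps})\le U+C_0+\delta|X|^{-\lambda}\qquad\text{in }\mathcal B_{3/4}^+ .
$$
Letting $\delta,\eps\to0$, we get $U-\mathcal If\ge-C_0$. By (b), $U=\mathcal If+a|X|^{-\lambda}+Z$ in $\mathcal B_{1/2}^+$. Since $f\in L^1$ and $\al-p\lambda<-n$, we must have $a=0$. Taking traces, we see that $\eta u$ is a localized solution.

If the associated $v$ tends to $0$, then $f\in L^q$ with $q>\frac n{2\sg}$ by Proposition \ref{remove}. Then $U=\mathcal If+Z$ is continuous at the origin, contrary to assumption. So, by Propositions \ref{upper} and \ref{lower}, $|x|^{\beta+2\sg}f$ lies between two positive constants near the origin. Under \eqref{range1} it tends to $C_{p,\sg,\al}^p$, by the argument of Section 4. By (c) and \eqref{power},
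$$
\Phi(X):=\mathcal I(|x|^{-\beta-2\sg})(X)=C_{p,\sg,\al}^{1-p}\int_{\R^n}P_\sg(x-y,x_{n+1})|y|^{-\beta}\,dy .
$$
This function is homogeneous of degree $-\beta$, and it is positive and continuous on the closed half-sphere. For each fixed $r>0$, the parts of $f$ and of $|x|^{-\beta-2\sg}$ outside $B_r$ have potentials that are bounded near the origin. Hence $U/\Phi$ lies between two positive constants near the origin, and by (a) in all of $\mathcal B_{1/2}^+$. Under \eqref{range1}, letting $X\to0$ and then $r\to0$ gives $U/\Phi\to C_{p,\sg,\al}^p$. \hfill$\square$

\end{document}
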